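\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\hr}{\hookrightarrow}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Ps}{\mathcal P_{<\infty}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ban}{\mathsf{Ban}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\Pii}{\boldsymbol{\Pi}^1_2}
\newcommand{\cat}{{}^\frown}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The complexity of embedding into $C(\al)$]{Compact families of
finite sets and the complexity of embedding symmetric sequence spaces
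into $C(\al)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The class of separable Banach spaces which embed into $C(\al)$ for some
countable ordinal $\al$ is shown to be $\Sig$-complete. It remains so
among the isomorphically polyhedral spaces with a symmetric basis and
Szlenk index $\om$. Hence the class cannot be characterized by the
well-foundedness of a tree, by a Borel game, or by an analytic list of
forbidden subspaces. We also obtain a compact set of symmetric sequence
spaces, each of which embeds into some $C(\al)$, for which no single
countable $\al$ suffices.
\end{abstract}

\maketitle

Let $\Gamma$ be a countable set, and give the collection $\Ps(\Gamma)$
of its finite subsets the topology of pointwise convergence. By a
\emph{family} on $\Gamma$ we mean a nonempty subset of $\Ps(\Gamma)$
which contains all subsets of each of its members. A family is compact
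exactly when no infinite set has all of its finite subsets in the
family. We say that a family $K$ \emph{determines} a lattice norm on
$c_{00}(\Gamma)$ if, for some constant $C$,
\begin{equation}\label{det}
\|x\| \leq C \sup_{A \in K}\|x\chi_A\| \qquad (x \in c_{00}(\Gamma)).
\end{equation}
Leung \cite{L} proved that if a space with an unconditional basis
embeds into $C(\al)$, with $\al$ countable, then its norm is determined
by a compact family. The converse is elementary. This paper deals with
the question of whether one can tell from the norm of a space that such
a family, or such an embedding, exists.

In several cases one can. The subspaces of $c_0$ have been
characterized by the asymptotic flatness of an equivalent norm
\cite{GKL}, and by the behavior of weakly null trees \cite{Ka}. A
nondegenerate Orlicz sequence space $h_M$ embeds into some $C(\al)$ if
and only if $\lim_{t\to0}M(\eta t)/M(t) = 0$ for some $\eta > 0$
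\cite[Theorem 24]{L}. The symmetric sequence subspaces of $C(\om^\om)$
are those whose norms admit a certain representation
\cite[Theorems 12 and 21]{L}. Leung and Tang \cite{LTa} went on to
characterize the symmetric sequence subspaces of arbitrary $C(\al)$, and
showed that arbitrarily large ordinals are needed. For general spaces,
the natural necessary conditions are not sufficient. Every subspace of
$C(\al)$ is isomorphically polyhedral \cite{F}, but Alspach \cite{A} and
Gasparis \cite{G} found isomorphically polyhedral spaces which embed
into no $C(\al)$. One would like a general criterion of the kind
available for $c_0$ or for Orlicz spaces.

Our main result, Theorem \ref{main}, shows that there is none, even for
symmetric sequence spaces. The statement that a space embeds into some
$C(\al)$ is $\Sig$ by its form, and we prove that it is
$\Sig$-\emph{complete}. Thus the search for a compact family in
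(\ref{det}) cannot be replaced by any condition of lower complexity. All
the spaces used in the proof are isomorphically polyhedral and have
Szlenk index $\om$. Corollary \ref{none} draws the consequences for
characterizations by ordinal indices, by games, and by forbidden
subspaces. Corollary \ref{unbounded} shows that the ordinal $\al$ obeys
no boundedness principle, even on compact sets of symmetric norms. For a
fixed $\al \geq \om^\om$, the symmetric sequence subspaces of $C(\al)$
form a complete analytic set (Theorem \ref{fixed}).

The closest earlier work is that of Kurka \cite{Ku}, who showed that the
subspaces of $c_0$ form a complete analytic class, and that the Schur
and Dunford--Pettis properties are $\Pii$-complete. The complexity of
the isometry classes of the spaces $C(\al)$ themselves is studied in
\cite{CDKR}. From \cite{Ku} we take the idea of imposing a compact set
of upper estimates on a norm, in the manner of Tsirelson \cite{T}. In
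\S\ref{constr} this is done for an arbitrary closed set $\Om$ of
families. If one member of $\Om$ is compact, the resulting space embeds
into some $C(\al)$. The difficulty is to show that a continuum of
noncompact families cannot act together to produce an embedding. This is
overcome in \S\ref{lower} by a lower estimate for certain infinitely
supported vectors on a tree. The space is made polyhedral and symmetric
in \S\ref{symm}, and the main results are deduced in \S\ref{class}.

As usual, $C(\al)$ is the space of continuous real functions on the
ordinal interval $[0,\al]$, and $K^{(\gamma)}$ is the $\gamma$th derived
set of a topological space $K$. Every nonempty countable compact
Hausdorff space is homeomorphic to some $[0,\al]$ with $\al$ countable
\cite{MS}. A \emph{partition family} on $\Gamma$ consists of all subsets
of the cells of a partition of $\Gamma$ into finite sets. Such a family
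is compact. We write $s \preceq M$ if $s$ is an initial segment of
$M \subseteq \N$. If $t$ is finite and $n$ exceeds all of its elements,
we put $t\cat n = t\cup\{n\}$. A set $R \subseteq \Ps(\N)$ which is
closed under initial segments is \emph{well founded} if no infinite set
has all of its finite initial segments in $R$. In that case one may
argue by recursion over $R$, passing from the sets $t\cat n$ to $t$. The
\emph{height} of a nonempty well founded $R$ is $r_R(\emptyset)$, where
$r_R(t) = \sup\{r_R(t\cat n)+1 : t\cat n \in R\}$.

All Banach spaces are real, and unexplained terms are as in \cite{LT}. A
seminorm $\rho$ on $c_{00}(\Gamma)$ is a \emph{lattice seminorm} if
$|x| \leq |y|$ implies $\rho(x) \leq \rho(y)$. A \emph{symmetric
sequence space} is the completion of $c_{00} = c_{00}(\N)$ under a
lattice norm which is invariant under permutations of the coordinates.
The decreasing rearrangement of $(|a_i|)$ is $(a^*_i)$. We write
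$E \hr F$ if $E$ is isomorphic to a subspace of $F$. A space is
\emph{polyhedral} if the unit ball of each of its finite dimensional
subspaces is a polytope. A lattice norm has an \emph{upper $2$-estimate}
if $\|x+y\|^2 \leq \|x\|^2+\|y\|^2$ for disjointly supported $x$ and
$y$. The completion is then asymptotically uniformly smooth, and so has
Szlenk index $\om$; see \cite{KOS}. The notions needed from descriptive
set theory are recalled in \S\ref{class}.

\section{Norms determined by compact families}\label{prelim}

We begin with the criterion mentioned above.

\begin{prop}\label{crit}
Let $E$ be the completion of $c_{00}(\Gamma)$ under a lattice norm,
where $\Gamma$ is countably infinite.
\begin{enumerate}
\item $E \hr C(\al)$ for some countable $\al$ if and only if the norm is
determined by a compact family.
\item If the norm is determined by a compact family $K$ with
$K^{(\om)} \subseteq \{\emptyset\}$, then $E \hr C(\om^\om)$.
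\end{enumerate}
\end{prop}

\begin{proof}
The necessity in (1) is \cite[Proposition 20]{L}. For the rest, suppose
that (\ref{det}) holds with $K$ compact. We may take $\Gamma = \N$.
Since a rescaling of the coordinates does not affect (\ref{det}), we may
also assume that the unit vectors $e_n$ are normalized.

Let $W$ be the set of functionals $w$ of norm at most $1$ such that
$\supp w \in K$ and $w(e_n)$ is an integer multiple of $2^{-n-1}C^{-1}$
for every $n$. Only finitely many values can occur in each coordinate.
Hence $W$ is weak$^*$ compact, and the map $\supp : W \to K$ is
continuous and finite-to-one. It follows that $W$ is countable and, by
induction on $\gamma$, that this map sends $W^{(\gamma)}$ into
$K^{(\gamma)}$.

Given $x \in c_{00}$, there is a functional of norm at most $1$,
supported on a member of $K$, whose value at $x$ is at least $\|x\|/C$.
Rounding its coordinates toward zero gives $w \in W$ with
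$w(x) \geq \|x\|/(2C)$. Thus $E \hr C(W)$. In case (2) we have
$W^{(\om)} \subseteq \{0\}$, so $W$ is homeomorphic to $[0,\beta]$ for
some $\beta \leq \om^\om$ \cite{MS}.
\end{proof}

Next we construct vectors which a given compact family fails to detect.
Let $T$ be the set of nonempty finite subsets of $\N$. For $x \in \R^T$
and $M \subseteq \N$, put
\[
|x|_M = \sum_{s \in T,\ s \preceq M}|x(s)|, \qquad
|x|_* = \sup_M |x|_M .
\]
For $B \subseteq \N$, let $P_Bx$ agree with $x$ at those $t \in T$ with
$\max t \in B$, and vanish elsewhere. If $B$ is finite, then $P_Bx$ is
finitely supported.

\medskip
\noindent{\bf Definition.} A \emph{block} is a nonnegative vector
$x \in \R^T$ such that every infinite $M \subseteq \N$ has a finite
initial segment $t$ with $|x|_t = |x|_M = 1$.
\medskip

Thus a block places a finitely supported probability measure on each
infinite set, and the mass at a point does not depend on the later
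points of the set. The construction below is a form of the repeated
averages of \cite{AMT}; compare also \cite[Proposition 22]{L}.

\begin{lem}\label{block}
If $H$ is a compact family on $\N$ and $\ep > 0$, there is a block $x$
such that $|P_Fx|_* \leq \ep$ for all $F \in H$.
\end{lem}

\begin{proof}
A compact family is well founded, and we use induction on its height. If
$H = \{\emptyset\}$, let $x$ be $1$ on the singletons and $0$ elsewhere.
Otherwise, let $H^j$ consist of the sets $F \subseteq (j,\infty)$ with
$\{j\}\cup F \in H$, and put
\[
H_m = \{\emptyset\}\cup\bigcup_{1 \leq j \leq m}H^j \qquad (m \geq 0).
\]
Each nonempty $H^j$ has smaller height than $H$, and the height of a
finite union is the largest of the heights. So $H_m$ is a compact family
of smaller height than $H$. Choose a block $x_m$ which satisfies the
conclusion for $H_m$ and $\ep/2$. Fix an integer $N \geq 2/\ep$.

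Given an infinite set $M$, cut off consecutive finite segments
$I_1,\dots,I_N$ of $M$ as follows. Put $m_1 = 0$, and
$m_i = \max I_{i-1}$ for $i > 1$. Let $I_i$ be the shortest initial
segment of $M \cap (m_i,\infty)$ with $|x_{m_i}|_{I_i} = 1$. Define
\[
x(I_1\cup\dots\cup I_{i-1}\cup s) = \frac1N\,x_{m_i}(s)
\qquad (1 \leq i \leq N,\ \emptyset \neq s \preceq I_i),
\]
and let $x$ vanish on the longer initial segments of $M$. The value
$x(t)$ depends only on $t$, and not on the choice of $M \succeq t$.
Clearly $x$ is a block.

Let $F \in H$, and consider the contribution of each $I_i$ to
$|P_Fx|_M$. The first $I_i$ which meets $F$ contributes at most $1/N$.
For each later $I_i$ we have $\min F \leq m_i$, so that
$F \cap I_i \in H_{m_i}$, and the contribution is at most $\ep/(2N)$.
Hence $|P_Fx|_M \leq 1/N + \ep/2 \leq \ep$.
\end{proof}

\section{Construction of the norm $\|\cdot\|_\Om$}\label{constr}

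Let $\cH$ be the set of all families on $\N$ which contain every
singleton. It is a closed subset of the compact metrizable space
$2^{\Ps(\N)}$. Throughout this section and the next, $\Om$ is a nonempty
closed subset of $\cH$. Write $\Om|n$ for the set of traces
$\{F \in K : F \subseteq [1,n]\}$, $K \in \Om$.

\medskip
\noindent{\bf Definition.} A lattice seminorm $\rho$ on $c_{00}(T)$ is
\emph{$\Om$-admissible} if $\rho \leq |\cdot|_*$ and
\begin{equation}\label{adm}
\rho(x) \leq 2\sup_{F \in K}\rho(P_Fx)
\qquad (K \in \Om,\ x \in c_{00}(T)).
\end{equation}
We denote by $\|\cdot\|_\Om$ the pointwise supremum of all
$\Om$-admissible seminorms.

\begin{prop}\label{basic}
The function $\|\cdot\|_\Om$ is an $\Om$-admissible norm, and
$\|\cdot\|_\infty \leq \|\cdot\|_\Om$. If $\Om|n = \Om'|n$, then
$\|P_{[1,n]}x\|_\Om = \|P_{[1,n]}x\|_{\Om'}$ for all $x$.
\end{prop}

\begin{proof}
A supremum of admissible seminorms is admissible. The norm
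$\|\cdot\|_\infty$ is admissible because each $K \in \Om$ contains the
singletons. If $\Om|n = \Om'|n$, then the seminorm
$x \mapsto \|P_{[1,n]}x\|_\Om$ is $\Om'$-admissible, since families are
closed under taking subsets. This gives one inequality in the last
assertion, and the other follows by symmetry.
\end{proof}

Extend the norm to all of $\R^T$ by
$\|x\|_\Om = \sup_n\|P_{[1,n]}x\|_\Om \in [0,\infty]$. The inequalities
$\|\cdot\|_\infty \leq \|\cdot\|_\Om \leq |\cdot|_*$ and (\ref{adm})
remain true. Consider the following subsets of $[0,1]^T$, which carries
the product topology:
\begin{align*}
U &= \{y \geq 0 : \|y\|_\Om \leq 1\},\\
D_0 &= \{y \geq 0 : |y|_* \leq 1\},\\
D_1 &= \{y \geq 0 : \text{for some } K \in \Om,\
\|P_Fy\|_\Om \leq 1 \text{ for all } F \in K\}.
\end{align*}
The sets $U$ and $D_0$ are compact and convex. The set $D_1$ is compact
as well, being the projection of a closed subset of $[0,1]^T\times\Om$.
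Recall that $y$ is the \emph{barycenter} of a Borel probability measure
$\nu$ on $[0,1]^T$ if $y(t) = \int u(t)\,d\nu(u)$ for every $t \in T$.

\begin{lem}\label{bary}
The compact set $D = D_0\cup\frac12D_1$ is contained in $U$, and every
element of $U$ is the barycenter of a probability measure on $D$.
\end{lem}

\begin{proof}
The inclusion $D \subseteq U$ follows from admissibility. Let
$U' \subseteq U$ be the closed convex hull of $D$. Multiplication by an
element of $[0,1]^T$ maps $D$ into itself, and hence maps $U'$ into
itself. Therefore
\[
\rho(x) = \inf\{\lambda > 0 : |x|/\lambda \in U'\}
\]
is a lattice seminorm on $c_{00}(T)$, and
$\|\cdot\|_\Om \leq \rho \leq |\cdot|_*$. Suppose that $K \in \Om$ and
$\rho(P_Fx) \leq 1$ for all $F \in K$. Then $|x| \in D_1$, and so
$\rho(x) \leq 2$. This shows that $\rho$ is $\Om$-admissible, whence
$\rho = \|\cdot\|_\Om$.

Consequently $U'$ contains every finitely supported element of $U$. As
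these are dense in $U$, we have $U' = U$. Finally, the barycenters of
probability measures on $D$ form a compact convex set containing $D$,
and this set must contain $U'$.
\end{proof}

\section{A lower estimate}\label{lower}

Call a family $K$ on $\N$ \emph{thick} if there is a sequence $(b_i)$ of
integers such that $\{n_1 < \dots < n_k\} \in K$ whenever $n_i \geq b_i$
for all $i \leq k$. A thick family is not compact. We shall show that if
every member of $\Om$ is thick, then the estimates (\ref{adm}) do not
lower the norm of any block.

Fix a well founded set $R \subseteq \Ps(\N)$. For $t \in \Ps(\N)$ and
$y \in [0,\infty)^T$, define $V_t(y) \in [0,\infty]$ by recursion over
$R$:
\[
V_t(y) = \begin{cases}
0 & \text{if } t \notin R,\\
\displaystyle\limsup_{n\to\infty}
\bigl(y(t\cat n) + V_{t\cat n}(y)\bigr) & \text{if } t \in R.
\end{cases}
\]
Each $V_t$ is a positively homogeneous Borel function. For $t \in R$,
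the definition can be written as
\begin{equation}\label{rec}
|y|_t + V_t(y) =
\limsup_{n\to\infty}\bigl(|y|_{t\cat n} + V_{t\cat n}(y)\bigr).
\end{equation}
It follows by induction that $|y|_t + V_t(y) \leq |y|_*$ for all $t$.
The point of using $V_t$ is that its value can be recovered on a set as
sparse as we please.

\begin{lem}\label{sparse}
Let $K$ be a thick family and let $y \in [0,\infty)^T$. There is an
infinite set $M$, all of whose finite subsets belong to $K$, such that
$V_t(y) \leq V_t(P_My)$ for every $t$.
\end{lem}

\begin{proof}
For each $t \in R$, choose an infinite set $N_t$ along which the upper
limit defining $V_t(y)$ is a limit. Let $(b_i)$ witness the thickness of
$K$. Since $R$ is countable, we can choose $M = \{n_1 < n_2 < \cdots\}$
so that $n_i \geq b_i$ for all $i$ and $M \cap N_t$ is infinite for all
$t \in R$. Then every finite subset of $M$ is in $K$.

The inequality is trivial for $t \notin R$. Let $t \in R$, and assume it
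for all $t\cat n$. If $n \in M \cap N_t$, then
\[
y(t\cat n) + V_{t\cat n}(y) \leq
(P_My)(t\cat n) + V_{t\cat n}(P_My).
\]
Letting $n \to \infty$ in $M \cap N_t$ gives $V_t(y) \leq V_t(P_My)$.
\end{proof}

\begin{thm}\label{key}
If every member of $\Om$ is thick, then $\|x\|_\Om = 1$ for every block
$x$.
\end{thm}

\begin{proof}
Let $x$ be a block. Then $0 < \|x\|_\Om \leq |x|_* = 1$. The set
$R = \{t \in \Ps(\N) : |x|_t < 1\}$ is well founded, and we use it to
define the functions $V_t$. By (\ref{rec}) and induction,
$|x|_t + V_t(x) = 1$ for all $t$. In particular $V_\emptyset(x) = 1$. By
homogeneity, it is enough to prove that $V_\emptyset \leq 1$ on $U$.

We show the following two statements for every $t$.
\begin{enumerate}
\item[(a)] If $y$ is the barycenter of a probability measure $\nu$ on
$U$, then $V_t(y) \leq \int V_t\,d\nu$.
\item[(b)] $V_t \leq 1$ on $U$.
\end{enumerate}
Both are trivial if $t \notin R$. Let $t \in R$, and assume both for all
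$t\cat n$. The functions
\[
g_n(u) = u(t\cat n) + V_{t\cat n}(u)
\]
then take values in $[0,2]$ on $U$. If $y$ is the barycenter of $\nu$,
they satisfy $g_n(y) \leq \int g_n\,d\nu$. Fatou's lemma, applied to
$2 - g_n$, gives
\[
V_t(y) = \limsup_n g_n(y) \leq \int\limsup_n g_n\,d\nu
= \int V_t\,d\nu .
\]
This is (a). We also see that $V_t \leq 2$ on $U$, and it remains to
improve this bound.

Let $y \in D_1$, and choose $K \in \Om$ with $\|P_Fy\|_\Om \leq 1$ for
all $F \in K$. Since $K$ is thick, Lemma \ref{sparse} provides a set $M$
for $K$ and $y$. Each $M \cap [1,n]$ belongs to $K$, so $P_My \in U$.
Hence
\[
V_t(y) \leq V_t(P_My) \leq 2 .
\]
Thus $V_t \leq 1$ on $\frac12D_1$. On $D_0$ we have
$V_t \leq |\cdot|_* \leq 1$. Now (b) follows from (a) and Lemma
\ref{bary}.
\end{proof}

\noindent{\em Remark}. No uniformity is required of the sequences
$(b_i)$ attached to the members of $\Om$. Accordingly, the proof gives
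no estimate of how large $n$ must be for $\|P_{[1,n]}x\|_\Om$ to be
close to $1$.

\section{Symmetric sequence spaces}\label{symm}

We pass from $\|\cdot\|_\Om$ to a symmetric norm in two steps. The first
step produces a $c_0$-sum of spaces isomorphic to $c_0$, and serves to
make the final space polyhedral. Small coefficients are represented by
additional coordinates, a device suggested by the example in \cite{G}.

Let $\Gamma = \{(t,i) : t \in T,\ 0 \leq i \leq \max t\}$, and put
$\pi(t,i) = \max t$. The map $\pi : \Gamma \to \N$ is finite-to-one.
Therefore $A \mapsto \pi(A)$ is continuous, and takes compact families
on $\Gamma$ to compact families on $\N$. For $y \in c_{00}(\Gamma)$,
write $P_Fy = y\chi_{\pi^{-1}(F)}$, and define $\Lambda y \in c_{00}(T)$
by
\[
(\Lambda y)(t) = \max_{0 \leq i \leq \max t}2^{-i}|y(t,i)| .
\]
Note that $\Lambda P_F = P_F\Lambda$. For $j \in \N$, let
\[
B_j = \bigl\{y \in c_{00}(\Gamma) : \|y\|_\infty \leq j,\
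\|\Lambda((|y|-1)^+)\|_\Om \leq 1\bigr\}.
\]
This convex set is the unit ball of a lattice norm $\rho_j$, and
\begin{equation}\label{czero}
j^{-1}\|y\|_\infty \leq \rho_j(y) \leq \|y\|_\infty .
\end{equation}
Let $Z_\Om$ be the completion of $c_{00}(\N\times\Gamma)$ under the norm
$\max_j\rho_j(y(j,\cdot))$.

\begin{prop}\label{Z}
If $\Om$ contains a compact family, respectively a partition family,
then the norm of $Z_\Om$ is determined by a family of the same kind. If
every member of $\Om$ is thick, then the norm of $Z_\Om$ is not
determined by any compact family.
\end{prop}

\begin{proof}
Let $K \in \Om$, and suppose that $P_Fy \in B_j$ for all $F \in K$. Then
$\|y\|_\infty \leq j$, and $\|\Lambda((|y|-1)^+)\|_\Om \leq 2$ by
(\ref{adm}). Since $(|y|/2-1)^+ \leq \frac12(|y|-1)^+$, we get
$y/2 \in B_j$. So the norm of $Z_\Om$ is determined by the family of all
subsets of the sets $\{j\}\times\pi^{-1}(F)$, where $j \in \N$ and
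$F \in K$. This family is compact if $K$ is, and is a partition family
if $K$ is.

Now assume that every member of $\Om$ is thick, and that a compact
family $L$ determines the norm of $Z_\Om$ with constant $C$. Fix
$j > 2C$. Let $H$ consist of the singletons and the sets $\pi(A)$ with
$\{j\}\times A \in L$. It is a compact family on $\N$. By Lemma
\ref{block}, there is a block $x_0$ with $|P_Fx_0|_* \leq 1/(4j)$ for
all $F \in H$. By Theorem \ref{key}, if $n$ is large enough, the vector
$x = 4P_{[1,n]}x_0$ satisfies
\[
\|x\|_\Om > 3, \qquad \|P_Fx\|_\Om \leq 1/j \quad (F \in H).
\]
In particular $0 \leq x \leq 1$. Let
$G = \{(t,i) \in \Gamma : 2^{-i} \leq x(t)\}$. This is a finite set, and
\[
(\Lambda\chi_G)(t) \leq x(t) \leq 2(\Lambda\chi_G)(t) + 2^{-\max t}
\qquad (t \in T).
\]

The vector $(2^{-\max t})_{t \in T}$ has $|\cdot|_*$-norm $1$. So the
right hand inequality gives $\|\Lambda\chi_G\|_\Om > 1$. Hence
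$2\chi_G \notin B_j$, that is, $\rho_j(\chi_G) > 1/2$. The left hand
inequality shows that $jP_F\chi_G \in B_j$ for all $F \in H$. Thus
$\rho_j(\chi_{G\cap A}) \leq 1/j$ whenever $\{j\}\times A \in L$. It
follows that $1/2 < C/j$, contrary to the choice of $j$.
\end{proof}

The second step is a variant of the classical embedding of a space with
an unconditional basis into one with a symmetric basis; see \cite{Li}
and \cite[\S3.b]{LT}. For $a \in c_{00}$ and $k \in \N$, put
\[
m_k = 4^{k^2}, \qquad [a]_k = 2^{-k^2}\sum_{i=1}^{m_k}a^*_i .
\]
Each $[\,\cdot\,]_k$ is a symmetric lattice norm, and
$[a]_k \leq 2^{-k^2}\|a\|_1$.

\begin{prop}\label{sym}
Let $N \subseteq \N$ be infinite, and let $(u_k)_{k \in N}$ be a
normalized $1$-unconditional basis of a Banach space $Z$. Define a
symmetric lattice norm on $c_{00}$ by
$\tau(a) = \|\sum_{k \in N}[a]_ku_k\|$.
\begin{enumerate}
\item $Z$ embeds into the completion of $(c_{00},\tau)$.
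\item If a compact family $K$ on $N$ determines the norm of $Z$, then a
compact family $K'$ determines $\tau$. If $K$ is a partition family, we
can arrange that $(K')^{(\om)} \subseteq \{\emptyset\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take disjoint sets $I_n \subseteq \N$ with $|I_n| = m_n$, and let
$v_n = 2^{-n^2}\chi_{I_n}$, $n \in N$. Then $[v_n]_k = 2^{-|k^2-n^2|}$,
which is at most $2^{-k-n}$ when $k \neq n$. If $a = \sum c_nv_n$ is a
finite sum, it follows that
\[
|c_k| \leq [a]_k \leq |c_k| + 2^{-k}\max_n|c_n| \qquad (k \in N).
\]
Hence $\|\sum c_nu_n\| \leq \tau(a) \leq 2\|\sum c_nu_n\|$.

(2) Let $K'$ consist of the singletons and all sets
$\bigcup_{k \in F}A_k$, where $F \in K$, $A_k \subseteq [k,\infty)$ and
$|A_k| \leq m_k$. Put $A_k = \emptyset$ for $k \notin F$. The data
$(F,(A_k))$ then range over a compact set. The union depends
continuously on the data, because $n$ can belong to $A_k$ only if
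$k \leq n$. So $K'$ is a compact family.

Given $a \in c_{00}$ and $k \in N$, take the positions of the $m_k$
largest coordinates of $|a|$, and discard those less than $k$. The
resulting set $A_k$ satisfies
\[
[a]_k \leq [a\chi_{A_k}]_k + k2^{-k^2}\|a\|_\infty .
\]
Note that $\sum_k k2^{-k^2} < 1$. If $K$ determines the norm of $Z$ with
constant $C$, we obtain
\begin{align*}
\tau(a) &\leq C\sup_{F \in K}
\Bigl\|\sum_{k \in F}[a\chi_{A_k}]_ku_k\Bigr\| + \|a\|_\infty\\
&\leq \bigl(C + \tau(e_1)^{-1}\bigr)\sup_{A \in K'}\tau(a\chi_A).
\end{align*}

Finally, let $K$ be a partition family. For each $n$, only finitely many
of its cells meet $[1,n]$, so the members of $K'$ which contain $n$ have
bounded cardinality. They form an open subset of $K'$, and this subset
misses $(K')^{(\om)}$. Hence $(K')^{(\om)} \subseteq \{\emptyset\}$.
\end{proof}

Fix an enumeration of $\N\times\Gamma$, independent of $\Om$, and let
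$(u_k)_{k \in \N}$ be the normalized unit vectors of $Z_\Om$ in this
order. Let $\tau$ be the associated norm from Proposition \ref{sym}. We
define $E_\Om$ to be the completion of $c_{00}$ under the
$2$-convexification
\[
\|a\|_{E_\Om} = \bigl(\tau((a_i^2))/\tau(e_1)\bigr)^{1/2}.
\]
This is a symmetric lattice norm with an upper $2$-estimate, and
$\|e_1\|_{E_\Om} = 1$. Observe that a family determines a lattice norm
if and only if it determines its $2$-convexification.

We give the set of nonempty closed subsets of $\cH$ the Vietoris
topology. For each $n$, the map $\Om \mapsto \Om|n$ is then locally
constant.

\begin{thm}\label{E}
The symmetric sequence spaces $E_\Om$ have the following properties.
\begin{enumerate}
\item If $\Om$ contains a compact family, then $E_\Om \hr C(\al)$ for
some countable $\al$. If $\Om$ contains a partition family, then
$E_\Om \hr C(\om^\om)$.
\item If every member of $\Om$ is thick, then $E_\Om$ does not embed
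into $C(\al)$ for any countable $\al$.
\item $E_\Om$ is isomorphically polyhedral.
\item For each $a \in c_{00}$, the number $\|a\|_{E_\Om}$ depends
continuously on $\Om$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Propositions \ref{Z}, \ref{sym}(2) and \ref{crit}.

(2) Suppose that $E_\Om \hr C(\al)$ with $\al$ countable. By Proposition
\ref{crit}, a compact family determines the norm of $E_\Om$, and hence
determines $\tau$. So the completion of $(c_{00},\tau)$ embeds into
$C(\beta)$ for some countable $\beta$. By Proposition \ref{sym}(1), so
does $Z_\Om$. This contradicts Propositions \ref{crit} and \ref{Z}.

(3) Let $N_j$ be the set of indices corresponding to
$\{j\}\times\Gamma$, and let $\tau_j$ be the norm which Proposition
\ref{sym} associates with $(u_k)_{k \in N_j}$. Then
$\tau = \sup_j\tau_j$. Moreover,
\[
\tau_j(a) \leq \|a\|_1\sum_{k \in N_j}2^{-k^2} \to 0
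\qquad (j \to \infty).
\]
So $E_\Om$ embeds into $(\sum_jE_j)_{c_0}$, where $E_j$ is the
completion of $c_{00}$ under the $2$-convexification of $\tau_j$. By
(\ref{czero}), the sequence $(u_k)_{k \in N_j}$ is equivalent to the
$c_0$ basis, so its norm is determined by the partition into singletons.
Propositions \ref{sym}(2) and \ref{crit} give $E_j \hr C(\om^\om)$. In
particular $E_j$ is isomorphically polyhedral \cite{F}.

On a separable isomorphically polyhedral space, every equivalent norm
can be approximated, uniformly on bounded sets, by polyhedral norms
\cite{DFH}. So each $E_j$ has a polyhedral norm which is $2$-equivalent
to its given norm. The $c_0$-sum of these norms is polyhedral, since on
a finite dimensional subspace it is the maximum of finitely many of
them. This proves (3).

(4) By Proposition \ref{basic}, the $Z_\Om$-norm of a fixed finitely
supported vector is a locally constant function of $\Om$. Hence so is
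$\|\sum_{k \leq n}[a]_ku_k\|$ for each $n$. These numbers converge to
$\tau(a)$ uniformly in $\Om$, and (4) follows.
\end{proof}

\section{The class of subspaces of $C(\al)$}\label{class}

Our reference for descriptive set theory is \cite{Ke}. A subset of a
Polish space is $\Sig$ if it is the projection of a coanalytic set, and
is $\Pii$ if its complement is $\Sig$. Analytic and coanalytic sets
belong to both classes. The class $\Sig$ is closed under countable
unions and intersections, projections, and Borel preimages. There are
$\Sig$ subsets of $2^\N$ which are not $\Pii$. A $\Sig$ set is
\emph{$\Sig$-complete} if every $\Sig$ subset of $2^\N$ is its preimage
under a continuous map. Complete analytic sets are defined in the same
way.

Following \cite{CDDK}, we code the separable Banach spaces by the Polish
space $\Ban$ of all seminorms on the rational vectors of $c_{00}$, with
the topology of pointwise convergence. A seminorm $p$ codes the
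completion $X_p$ of the associated normed space. (The coding of
\cite{B} would give the same results, with Borel maps in place of
continuous ones.) The symmetric lattice norms with $\|e_1\| = 1$ form a
compact subset $\Sym$ of $\Ban$. We do not distinguish between a space
and its code. Put
\[
\cC = \{p \in \Ban : X_p \hr C(\al) \text{ for some countable } \al\}.
\]
Let $\cL$ be the space of nonempty closed subsets of $2^\N$ with the
Vietoris topology. It is homeomorphic to $2^\N$.

\begin{lem}\label{upper}
The set $\{(p,L) \in \Ban\times\cL : X_p \hr C(L)\}$ is analytic, and
$\cC$ is $\Sig$.
\end{lem}

\begin{proof}
We have $X_p \hr C(L)$ if and only if there are a sequence $(g_n)$ in
$C(2^\N)$ and an integer $C$ such that
\[
p(a) \leq \max_{L}\Bigl|\sum a_ng_n\Bigr| \leq Cp(a)
\]
for every rational $a \in c_{00}$. This is a Borel condition on
$(p,L,(g_n),C)$, which proves the first assertion. The countable members
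of $\cL$ form a coanalytic set \cite[Theorem 27.5]{Ke}, and
$p \in \cC$ if and only if $X_p \hr C(L)$ for one of them.
\end{proof}

\begin{thm}\label{main}
Let $S$ be a $\Sig$ subset of $2^\N$. There is a continuous map
$z \mapsto E_z$ from $2^\N$ into $\Sym$ such that every $E_z$ is
isomorphically polyhedral and has an upper $2$-estimate, and
\[
z \in S \iff E_z \hr C(\al) \text{ for some countable } \al .
\]
In particular, $\cC$ and $\cC\cap\Sym$ are $\Sig$-complete.
\end{thm}

\begin{proof}
Let $\mathcal T$ be a tree on $\N$, that is, a set of finite sequences
of natural numbers which is closed under initial segments. Let
$K(\mathcal T)$ consist of the empty set, the singletons, and all sets
$\{n_1 < \dots < n_k\}$ for which there is
$(b_1,\dots,b_k) \in \mathcal T$ with $b_i \leq n_i$ for every $i$. A
subset of such a set is witnessed by an initial segment of
$(b_1,\dots,b_k)$, so $K(\mathcal T) \in \cH$. Whether a given set
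belongs to $K(\mathcal T)$ depends on only finitely many sequences.
Hence $\mathcal T \mapsto K(\mathcal T)$ is continuous.

If $\mathcal T$ has an infinite branch, then $K(\mathcal T)$ is thick.
Conversely, suppose that $K(\mathcal T)$ is not compact. Then it
contains all finite subsets of some infinite set
$\{n_1 < n_2 < \cdots\}$. The sequences in $\mathcal T$ with
$b_i \leq n_i$ for all $i$ form an infinite, finitely branching tree,
which has an infinite branch by K\"onig's lemma. So $K(\mathcal T)$ is
compact if $\mathcal T$ is well founded, and is thick otherwise.

Write $S$ as the projection of a coanalytic set
$Q \subseteq 2^\N\times2^\N$. There is a continuous map
$(z,\sigma) \mapsto \mathcal T_{z,\sigma}$ such that $(z,\sigma) \in Q$
if and only if the tree $\mathcal T_{z,\sigma}$ is well founded
\cite[Theorem 27.1]{Ke}. Put
\[
\Om_z = \{K(\mathcal T_{z,\sigma}) : \sigma \in 2^\N\},
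\qquad E_z = E_{\Om_z}.
\]
Since $2^\N\times2^\N$ is compact, $\Om_z$ is closed and depends
continuously on $z$. If $z \in S$, then $\Om_z$ contains a compact
family. If $z \notin S$, then all of its members are thick. Theorem
\ref{E} and Lemma \ref{upper} complete the proof.
\end{proof}

For a fixed ordinal the class is analytic, but it is still not Borel.
This should be compared with the Orlicz criterion of \cite{L}, which is
a Borel condition on the function $M$.

\begin{thm}\label{fixed}
For every countable $\al \geq \om^\om$, the set
$\{p \in \Sym : X_p \hr C(\al)\}$ is complete analytic.
\end{thm}

\begin{proof}
The set is analytic by Lemma \ref{upper}. An analytic set
$S \subseteq 2^\N$ is the projection of a set $Q = \bigcap_lO_l$, where
each $O_l$ is open in $2^\N\times2^\N$. Let $h_{z,\sigma}(n)$ be the
largest $l \in \{0,\dots,n\}$ such that every pair which agrees with
$(z,\sigma)$ in the first $n$ coordinates lies in
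$O_1\cap\dots\cap O_l$. The function $h_{z,\sigma}$ is nondecreasing and
depends continuously on $(z,\sigma)$. It is unbounded if and only if
$(z,\sigma) \in Q$.

Let $K_{z,\sigma} \in \cH$ be the family of finite sets on which
$h_{z,\sigma}$ is constant. If $h_{z,\sigma}$ is unbounded, this is a
partition family. Otherwise $h_{z,\sigma}$ is eventually constant, and
$K_{z,\sigma}$ is thick. Put
$\Om_z = \{K_{z,\sigma} : \sigma \in 2^\N\}$. By Theorem \ref{E}, the
map $z \mapsto E_{\Om_z}$ is continuous, and $E_{\Om_z}$ embeds into
$C(\om^\om)$ if $z \in S$, but into no $C(\beta)$ with $\beta$ countable
if $z \notin S$.
\end{proof}

Theorem \ref{main} excludes the usual forms of intrinsic
characterization. In part (2) below, two players alternately choose
natural numbers, and the first player wins the game with payoff
$G \subseteq \N^\N$ if the resulting sequence belongs to $G$.

\begin{cor}\label{none}
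There is a compact set $\cE \subseteq \Sym$ of isomorphically polyhedral
spaces of Szlenk index $\om$ with the following properties.
\begin{enumerate}
\item No Borel map assigns to each $p \in \cE$ a tree on $\N$ which is
well founded exactly when $p \in \cC$.
\item There is no Borel set $G \subseteq \cE\times\N^\N$ such that the
first player has a winning strategy in the game with payoff $G_p$
exactly when $p \in \cC$. The same is true for the second player.
\item If $\cO \subseteq \Ban\setminus\cC$ is analytic, or merely $\Sig$,
then some space in $\cE$ embeds into no $C(\al)$ with $\al$ countable,
and yet contains no isomorphic copy of a member of $\cO$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to a $\Sig$ set $S$ which is not $\Pii$, and
let $\cE = \{E_z : z \in 2^\N\}$. Then $\cE\setminus\cC$ is not $\Sig$.

A map as in (1) would make $\cE\setminus\cC$ analytic. In (2), the set
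of $p$ for which a given player has a winning strategy is $\Sig$. By
Borel determinacy \cite[Theorem 20.5]{Ke}, its complement is the
corresponding set for the other player, and is $\Sig$ as well. For (3),
recall that the relation $X_q \hr X_p$ is analytic \cite{B}. So the
spaces in $\cE$ which contain a member of $\cO$ form a $\Sig$ set. This
set is contained in $\cE\setminus\cC$, and therefore is a proper subset
of it.
\end{proof}

The Szlenk index is bounded below $\om_1$ on every analytic set of
spaces with separable dual \cite{B}. Our last result shows that the
least $\al$ with $E \hr C(\al)$ behaves quite differently.

\begin{cor}\label{unbounded}
There is a continuous map $L \mapsto E_L$ from $\cL$ into $\Sym$ such
that every $E_L$ embeds into $C(\al)$ for some countable $\al$, but
$E_L$ does not embed into $C(L)$ when $L$ is countable. Thus there is a
compact subset of $\cC\cap\Sym$ whose members do not all embed into one
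space $C(\al)$ with $\al$ countable.
\end{cor}

\begin{proof}
Let $S \subseteq 2^\N\times2^\N\times\cL$ be a $\Sig$ set which is
universal, in the sense that every $\Sig$ subset of $2^\N\times\cL$ is a
section $S_z = \{(w,L) : (z,w,L) \in S\}$ \cite[Theorem 37.7]{Ke}. The
triple product is homeomorphic to $2^\N$. So Theorem \ref{main} gives a
continuous map $(z,w,L) \mapsto E_{z,w,L}$ into $\Sym$ such that
$E_{z,w,L} \in \cC$ if and only if $(z,w,L) \in S$. Consider
\[
S' = \{(w,L) : L \text{ is uncountable, or } E_{w,w,L}
\text{ does not embed into } C(L)\}.
\]
By Lemma \ref{upper}, $S'$ is the union of an analytic set and a
coanalytic set. Hence $S' = S_z$ for some $z$. Put $E_L = E_{z,z,L}$.
Then $E_L \in \cC$ if and only if $(z,L) \in S'$.

If $(z,L) \notin S'$, then $L$ is countable and $E_L \hr C(L)$. This
gives $E_L \in \cC$, and so $(z,L) \in S'$, a contradiction. Thus
$(z,L) \in S'$ for every $L$, which yields both assertions about $E_L$.
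The final statement follows because $\cL$ is compact and contains a
homeomorphic copy of $[0,\al]$ for every countable $\al$.
\end{proof}

\end{document}
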